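# Maximal Yang monopoles and a classification of topological charges in interacting bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions can change the charge of a Yang monopole. For an odd number $N$ of bosons with on-site interactions, the ground-state doublet is known to carry a total charge of $1$ or $N^2$. Here we determine the total charge for all time-reversal-symmetric two-body interactions outside a set of measure zero. It equals $1+d(N^2-1)/8$, where $d$ is an integer between $-1$ and $9$ that does not depend on $N$, and all eleven values occur. The maximum, $(9N^2-1)/8$, exceeds $N^2$ for every odd $N\ge3$. A ferromagnetic interaction of any strength concentrates this charge in a single monopole. For a generic interaction, $-d$ is the Euler characteristic of the cross section of the three-dimensional defect seen by two bosons. Ground-state defects follow this surface for every even $N$, including multiples of four.

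---

A Yang monopole is a point source of non-abelian Berry curvature in a 5D parameter space [1]. It is the basic degeneracy of systems with Kramers doublets [2], and its charge is the second Chern number $C_2$ on a 4D surface around it. Sugawa *et al.* measured this charge using four hyperfine states of a Bose-Einstein condensate [3].

Since the atoms in such an experiment interact, it is natural to ask which charges a many-body ground state can carry. Ho and Li found in mean-field theory that interactions stretch the monopole into an extended singularity [4]. Yan and Zhou studied $N$ bosons with the on-site interaction $g\sum_i n_i^2$ [5]. For odd $N$, they found a total charge of $1$ when $g>0$ and a giant monopole of charge $N^2$ when $g<0$. For even $N$, they found 3D defects, except for $g>0$ and $N$ divisible by four, where they reported a unique ground state. For $g<0$ and even $N$, a later theorem of Wei and Zhao [6] implies that there are no further ground-state defects.

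The on-site interaction is one direction in a 55-dimensional space of time-reversal-symmetric two-body interactions. In this Letter, we treat the whole space, apart from a set of measure zero.

We obtain three results.

(i) For odd $N$, the total charge of the ground doublet is $1+d(N^2-1)/8$ with $d\in\{-1,0,\dots,9\}$. Each value occurs on an open set of interactions. The two cases of Ref. [5] are $d=0$ and $d=8$.

(ii) A ferromagnetic interaction produces exactly one ground-state monopole, of charge $(9N^2-1)/8$. No larger total charge is stable under changes of the two-body interaction.

(iii) For every even $N$, the ground state has defects that approach a cone over a connected surface $\Sigma$ of Euler characteristic $\chi(\Sigma)=-d$. Such defects are also present in the repulsive on-site model when $N$ is divisible by four.

Our approach builds on the work of Avron, Sadun, Segert, and Simon [2], who computed $C_2$ for a single spin in a quadrupole field, and on the quadrupole bundles of Sadun and Segert [7]. Those calculations use rotational symmetry, which a general interaction lacks. We use instead the twistor fibration $\mathbb{CP}^3\to S^4$ [8]. The surface $\Sigma$ turns out to be part of a twistor discriminant locus, an object studied in Refs. [9–11]. A different relation between $C_2$ and nodal surfaces, for non-interacting electrons, was found by Lian and Zhang [12]. Complete proofs are given in the Supplemental Material, Secs. S1–S9.

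*Hamiltonian.* We consider $N$ bosons with four internal states and a common spatial wavefunction,

$$H=-\sum_{p=1}^N \mathbf R\cdot\boldsymbol\Gamma^{(p)}+\sum_{p<p'}u^{(pp')},\tag{1}$$

where $\mathbf R\in\mathbb R^5$ and $\boldsymbol\Gamma=(\tau_x,\tau_y,\tau_z\sigma_x,\tau_z\sigma_y,\tau_z\sigma_z)$. Time reversal is $\Theta=-i\tau_x\sigma_y\mathcal K$, with $\mathcal K$ the complex conjugation. It commutes with $\boldsymbol\Gamma$, and $\Theta^2=-1$.

The pair interaction $u$ is any Hermitian operator on the ten two-boson states that commutes with $\Theta\otimes\Theta$. In a suitable basis it is a real symmetric $10\times10$ matrix, so it has 55 parameters.

For odd $N$, every level is at least doubly degenerate. A doublet that is isolated on a sphere in parameter space has

$$C_2=\frac1{8\pi^2}\int_{S^4}\mathrm{Tr}\,\mathcal F\wedge\mathcal F,\tag{2}$$

where $\mathcal F$ is its Berry curvature. We orient the sphere so that the ground doublet of one boson has $C_2=1$. The *total charge* is the value of $C_2$ on all sufficiently large spheres. It does not depend on the overall strength of $u$, which can be absorbed by rescaling $\mathbf R$.

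Write $\mathbf R=R\,\mathbf r$ with $|\mathbf r|=1$, and let $L_{\mathbf r}\subset\mathbb C^4$ be the lower single-particle doublet. The $N+1$ states with all bosons in $L_{\mathbf r}$ form a pseudospin $\mathbf J$ of length $j=N/2$. At large $R$, the interaction splits them according to

$$h(\mathbf r)=\sum_{a,b=1}^3Q_{ab}(\mathbf r)J_aJ_b .\tag{3}$$

The quadrupole tensor $Q$ is real, symmetric, and traceless. It is linear in $u$ and is the same for all $N$. We order its eigenvalues as $Q_1\le Q_2\le Q_3$ and define

$$\Sigma=\{\mathbf r:Q_2=Q_3\},\qquad \Sigma'=\{\mathbf r:Q_1=Q_2\}.\tag{4}$$

The pseudospin has an easy axis on $\Sigma$ and a hard axis on $\Sigma'$. Reversing the sign of $u$ exchanges the two sets.

We also need the amplitude for two bosons in a state $z\in\mathbb C^4$ to scatter into its Kramers partner,

$$f(z)=\langle\Theta z\otimes\Theta z|\,u\,|z\otimes z\rangle .\tag{5}$$

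Both $\Theta$ and the bra are antilinear, so $f$ is a *holomorphic* quartic polynomial. Its zeros form a surface $X\subset\mathbb{CP}^3$.

We call $u$ *admissible* if $Q(\mathbf r)\neq0$ for every $\mathbf r$. We call it *generic* if, in addition, $df\ne0$ on $X$. Both conditions define open sets whose complements have measure zero.

*Eleven total charges.* Let $u$ be admissible and $N$ odd. On all sufficiently large spheres, the lowest $N+1$ states form $(N+1)/2$ isolated doublets. The $k$th doublet from the bottom has

$$C_2^{(k)}=\frac d8\,(N+2-2k)^2+\frac{8-d}{8}\,(2k-1)^2,\tag{6}$$

where $d$ is an integer that depends only on $u$. For the ground doublet,

$$C_2=1+\frac{d\,(N^2-1)}8,\qquad -1\le d\le9 .\tag{7}$$

The derivation has three steps. First, the Berry curvature can be concentrated near $\Sigma$ and $\Sigma'$ without changing $C_2$. There the doublet has axial spin $\pm(N+2-2k)/2$ and $\pm(2k-1)/2$, respectively, which gives the two squares in Eq. (6).

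Second, holomorphy of $f$ ties the Berry curvature along each surface to the topology of that surface. For generic $u$, both surfaces are smooth and

$$d=-\chi(\Sigma),\qquad 8-d=-\chi(\Sigma').\tag{8}$$

The same argument shows that no component of either surface is a sphere.

Third, a smooth quartic surface is simply connected, and this forces each of $\Sigma$ and $\Sigma'$ to be connected. A closed connected surface other than the sphere has $\chi\le1$. Equation (8) then gives both bounds in Eq. (7).

Summing Eq. (6) over $k$ gives $N(N+1)(N+2)/6$ for every $d$. This agrees with the value for the degenerate multiplet of non-interacting bosons [5].

*A maximal Yang monopole.* An interaction that depends only on the four occupation numbers gives $|C_2|\le N^2$ for any isolated doublet on a sphere about the origin (Sec. S9). To exceed $N^2$, collisions must therefore change the internal states.

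Regard the four states as those of a spin-3/2 operator $\mathbf I$. Then $-\mathbf R\cdot\boldsymbol\Gamma=\sum_{ab}q_{ab}I_aI_b$, where $\mathbf R\mapsto q$ is a linear isomorphism onto the real symmetric traceless matrices [2,4]. Choose $u=-2\lambda\,\mathbf I^{(1)}\cdot\mathbf I^{(2)}$ with $\lambda>0$. Up to a constant,

$$H=\sum_p\sum_{ab}q_{ab}I^{(p)}_aI^{(p)}_b-\lambda\mathbf F^2,\qquad \mathbf F=\sum_p\mathbf I^{(p)} .\tag{9}$$

For odd $N$, a Perron-Frobenius argument shows that the ground level is exactly two-fold degenerate at every $\mathbf R\ne0$, for every $\lambda>0$. The only ground-state defect is the origin, where the $3N+1$ states of total spin $3N/2$ meet. Near the origin, these states behave as one large spin in a quadrupole field. The charge on every sphere about the origin is thus

$$C_2=\frac{9N^2-1}{8}.\tag{10}$$

For $N=3,5,7$, this is $10,28,55$, compared with $9,25,49$ for the giant monopole of Ref. [5].

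This interaction is admissible and has $d=9$, and its negative has $d=-1$. Along a typical path between the two, $d$ changes in unit steps, so all eleven values occur.

Any open set of interactions contains admissible ones. Equation (10) is therefore the largest total charge of a ground doublet that survives all small time-reversal-symmetric changes of $u$. The bound concerns total charges. It does not cover spheres that enclose only some of the defects, or the fine-tuned interactions for which $Q$ has a zero.

*3D topological defects.* Let $u$ be generic. For two bosons, the ground state on a large sphere is degenerate precisely on a slightly displaced copy of $\Sigma$. As $R$ varies, this surface sweeps out a 3D defect. For $d=0$, its cross section is a torus or a Klein bottle. For $d\ne0$, it is the non-orientable surface with $d+2$ cross-caps. The monopole charge for every odd $N$ is fixed by this two-body defect:

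$$C_2=1-\frac{N^2-1}{8}\,\chi(\Sigma).\tag{11}$$

For any even $N$, the two lowest states near $\Sigma$ are superpositions of the two pseudospin orientations along the easy axis. The tunneling amplitude between these orientations winds $N/2$ times around $\Sigma$. It must therefore vanish somewhere on each small disk normal to $\Sigma$, at every sufficiently large $R$. The ground state is thus degenerate on a set of dimension at least three, whose directions converge to $\Sigma$ as $R\to\infty$. Because the single-particle monopole has nonzero charge, $\Sigma$ is never empty.

The winding argument also applies to the repulsive on-site model. There $\Sigma$ is the torus $r_5=0$, $r_1^2+r_2^2=r_3^2+r_4^2$, the cross section of the manifold $\mathcal M_2$ of Ref. [5]. The uniqueness reported there for $N$ divisible by four holds near the origin, but it fails somewhere on every sufficiently large sphere.

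*Signatures in few-body systems.* Two and three bosons suffice to distinguish all eleven classes. Spectroscopy of a pair locates $\Sigma$ and gives $d$ through Eq. (8), with no measurement of a geometric phase. Three bosons with the same interaction then have $C_2=1+d$, which can be any integer from 0 to 10. This number is accessible in principle through the response to slow parameter ramps [3,13].

To conclude, a ground-state doublet of $N\ge3$ bosons with time-reversal-symmetric pair interactions has exactly eleven stable total charges. The largest is $(9N^2-1)/8$, and a single monopole carries it when the interaction is ferromagnetic. The same integer $d$ governs the monopoles at odd $N$ and the surface followed by the defects at even $N$.

---

# Supplemental Material

## S1. Effective Hamiltonian and generic interactions

Two bosons in $L_{\mathbf r}$ form a spin 1, $\mathbf S=\mathbf s^{(1)}+\mathbf s^{(2)}$. The projection of $u$ onto these three states is even under time reversal. It therefore equals $c(\mathbf r)+Q_{ab}S_aS_b$ for a unique real symmetric traceless $Q$. Repeated spin indices are summed throughout.

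For spin 1/2 one has $Q_{ab}s_as_b=0$. Hence $Q_{ab}S_aS_b=2Q_{ab}s^{(1)}_as^{(2)}_b$, and the sum over all pairs is $Q_{ab}J_aJ_b$.

In $H/R$, the single-particle term has a gap of 2 above its lowest eigenvalue, and the interaction is of order $1/R$. We apply analytic perturbation theory [14] at fixed $N$ and $u$. For large $R$, it gives a unitary map from $\mathrm{Sym}^NL_{\mathbf r}$ onto the span of the lowest $N+1$ eigenstates. This map is smooth in $(\mathbf r,1/R)$, commutes with time reversal, and turns $H$ into

$$-NR+\tfrac12N(N-1)\,c(\mathbf r)+h(\mathbf r)+O(1/R).\tag{S1}$$

The error and its $\mathbf r$ derivatives are uniform on $S^4$. Any group of levels of $h$ that is isolated on a compact set therefore stays isolated for large $R$, with an isomorphic eigenbundle.

For each $\mathbf r$, the linear map $u\mapsto Q(\mathbf r)$ is onto a five-dimensional space. The pairs $(u,\mathbf r)$ with $Q=0$ thus form a manifold of dimension $55+4-5=54$. Its projection to the space of interactions has measure zero, and it is closed because $S^4$ is compact.

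Next, $u$ defines a symmetric bilinear form $B(w,w')=\langle(\Theta\otimes\Theta)w|u|w'\rangle$ on $\mathrm{Sym}^2\mathbb C^4$, and $f(z)=B(z\otimes z,z\otimes z)$. Complex values of the 55 parameters give all such forms, and hence all quartics. The discriminant of $f$, which vanishes exactly when $df=0$ somewhere on $X$, is therefore a nonzero polynomial in these parameters. Its real zeros form a closed set of measure zero.

## S2. Levels of a quadrupole

We recall some standard facts about $h=Q_{ab}J_aJ_b$ with $Q\ne0$ (see Ref. [2] for half-integer $j$).

Label the principal axes so that $Q_{xx}\ne Q_{yy}$. In the $J_z$ basis, the off-diagonal part of $h$ couples $m$ to $m\pm2$, with nonzero matrix elements. So $h$ splits into two irreducible tridiagonal blocks, each with a simple spectrum. The blocks are the eigenspaces of the $\pi$ rotation about $z$.

(a) For half-integer $j$, time reversal exchanges the two blocks. Every level is then exactly two-fold degenerate.

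(b) For integer $j$ and $Q_1<Q_2<Q_3$, every level is simple. To see this, note that the three $\pi$ rotations about the principal axes commute, square to 1, and have product 1. The block argument applies to each axis. Two degenerate joint eigenstates would need opposite eigenvalues under all three rotations, which contradicts the product rule.

For integer $j$ and $Q_1=Q_2<Q_3$, the lowest level is the single state with $m=0$. Thus, for integer $j$, the ground state of $h$ is degenerate exactly on $\Sigma$.

## S3. $C_2$ of each doublet

Let $L$ be any $SU(2)$ bundle of rank two over $S^4$. Let $Q$ be any smooth, nowhere vanishing quadrupole field for its spin. We show that there are numbers $\alpha$ and $\beta$ such that, for every half-integer $j$, the $k$th doublet of $h$ on $\mathrm{Sym}^{2j}L$ has

$$C_2^{(k)}=\alpha\,(2j+2-2k)^2+\beta\,(2k-1)^2,\qquad \alpha+\beta=C_2(L).\tag{S2}$$

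This extends the formulas of Refs. [2,7] to fields without symmetry.

Set $\eta=(Q_3-Q_2)/(Q_3-Q_1)\in[0,1]$, so that $\Sigma=\{\eta=0\}$ and $\Sigma'=\{\eta=1\}$. Let $J_1$ and $J_3$ be the spin components along the principal axes of $Q_1$ and $Q_3$. Up to a positive factor and an additive scalar,

$$h=-(1-\eta)J_1^2+\eta J_3^2 .$$

Replace $\eta$ by $\rho(\eta)$, where $\rho:[0,1]\to[0,1]$ is smooth, equals 0 on $[0,1/3]$, and equals 1 on $[2/3,1]$. Linear interpolation from $\eta$ to $\rho(\eta)$ passes only through nonzero quadrupoles. By Sec. S2(a), no gap closes and no $C_2$ changes.

Since $C_2$ can be computed with any connection, we choose a convenient one. Away from $\Sigma\cup\Sigma'$, there is a unique $SU(2)$ connection on $L$ for which all three principal axes are parallel, and it is flat. On $T=\{\eta<1/3\}$, use a partition of unity to choose a connection that keeps axis 1 parallel and agrees with the flat one for $\eta\ge1/6$. Do the same with axis 3 on $T'=\{\eta>2/3\}$. The resulting connection on $L$ induces one on $\mathrm{Sym}^{2j}L$, which we project onto the $k$th doublet.

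Outside $T\cup T'$, in a parallel frame, the doublet depends on $\mathbf r$ only through the single variable $\eta$. Its curvature vanishes there.

On $T$, let $\ell\subset L$ be the line with spin $+1/2$ along axis 1, and let $x$ be its first Chern form. Both are defined on the double cover $\tilde T$ of oriented axes, and $x$ has compact support there. Reversing the axis changes the sign of $x$, so $x\wedge x$ is defined on $T$.

The $k$th doublet of $-J_1^2$ is $\ell^{a}\oplus\ell^{-a}$ with $a=2j+2-2k$. Its integrand in Eq. (2) is $a^2\,x\wedge x$. Likewise, the $k$th doublet of $J_3^2$ on $T'$ has integrand $(2k-1)^2\,x'\wedge x'$. This proves Eq. (S2), with

$$\alpha=\int_Tx\wedge x,\qquad\beta=\int_{T'}x'\wedge x' .\tag{S3}$$

The relation $\alpha+\beta=C_2(L)$ is the case $j=1/2$.

For an admissible interaction, $C_2(L)=1$. Defining $d=8\alpha$ gives Eq. (6). The ground doublet at $j=3/2$ has $C_2=1+d$, so $d$ is an integer and is locally constant on the admissible set. Reversing the sign of $u$ exchanges $\alpha$ and $\beta$, so

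$$d(-u)=8-d(u).\tag{S4}$$

## S4. Euler characteristic of $\Sigma$

Let $u$ be admissible. Where $Q_1<Q_2$, take a unit vector $z\in\ell$ and use $z$ and $\Theta z$ as spin up and spin down. Then

$$h=\tfrac32Q_1J_1^2+\tfrac12\left(AJ_-^2+\bar AJ_+^2\right)+\text{const},\qquad |A|=\tfrac12(Q_3-Q_2),\tag{S5}$$

with $Q_1<0$. For $w=z+\zeta\Theta z$, the ket and bra in Eq. (5) are

$$|1\rangle+\sqrt2\zeta|0\rangle+\zeta^2|{-1}\rangle,\qquad \langle-1|-\sqrt2\zeta\langle0|+\zeta^2\langle1| .$$

They are orthogonal, so the constant drops out and

$$f(z+\zeta\Theta z)=A+3Q_1\zeta^2+\bar A\zeta^4 .\tag{S6}$$

In particular, $A=f(z)$. Thus $A$ is a section of $\ell^{-4}$ over $\tilde T$. Its zero set is the double cover $\tilde\Sigma$ of $\Sigma$.

**(a) Complex structure and orientation.** Every nonzero $z\in\mathbb C^4$ lies in exactly one $L_{\mathbf r}$, namely the one with $\mathbf r=z^\dagger\boldsymbol\Gamma z/z^\dagger z$. This defines the twistor fibration $\pi:\mathbb{CP}^3\to S^4$ [8]. At a line $\ell\subset L_{\mathbf r}$, its derivative gives an identification

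$$T_{\mathbf r}S^4\cong\mathrm{Hom}(\ell,L_{\mathbf r}^\perp).\tag{S7}$$

A tangent vector corresponds to the component in $L_{\mathbf r}^\perp$ of the displacement of $z$. Each $\ell$ thereby makes $T_{\mathbf r}S^4$ a complex vector space. Since $\Theta$ is antilinear, $\Theta\ell$ gives the opposite complex structure.

These complex structures induce the orientation chosen in Eq. (2). Indeed, on $\mathbb{CP}^3$ we have $\pi^*L=\ell\oplus\ell^{-1}$, whose integrand in Eq. (2) represents $y^2$, with $y$ the hyperplane class. The class $y$ integrates to 1 on a fiber, and $y^3$ integrates to 1 on $\mathbb{CP}^3$. Hence $C_2(L)=+1$ in the complex orientation.

**(b) Tangent bundle.** At a point of $\tilde\Sigma$, Eq. (S6) and homogeneity show that $df_z$ vanishes on $L_{\mathbf r}$. Differentiating $A=f(z)$ and using Eq. (S7) gives

$$dA=df_z\big|_{L_{\mathbf r}^\perp}.$$

This map is *complex linear*, because $f$ is holomorphic. So $A$ vanishes transversally if and only if $df_z\ne0$. This holds for generic $u$, and it is the only further assumption needed in this section.

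It follows that $\Sigma$ is a smooth closed surface. On $\tilde\Sigma$, there is an exact sequence of complex bundles

$$0\to T\tilde\Sigma\to\ell^{-1}\otimes L^\perp\xrightarrow{\ dA\ }\ell^{-4}\to0 .\tag{S8}$$

We take first Chern classes, as is usual for twistor lifts of surfaces [15]. The bundle $L^\perp$ is defined on all of $S^4$, so $c_1(L^\perp)=0$. Therefore $c_1(T\tilde\Sigma)=-2x+4x=2x$. Orienting $\tilde\Sigma$ by its complex tangent lines, we obtain

$$\chi(\Sigma)=\tfrac12\chi(\tilde\Sigma)=\int_{\tilde\Sigma}x .\tag{S9}$$

**(c) The value of $d$.** Where the connection of Sec. S3 is the flat one, $A$ is real and nonzero in a parallel frame of principal axes. So $A/|A|$ is parallel outside a compact subset of $\tilde T$. The Chern form $-4x$ of $\ell^{-4}$ is then a compactly supported Poincaré dual of the zero set of $A$ [16]. That is,

$$\int_{\tilde T}(-4x)\wedge\omega=\int_{\tilde\Sigma}\omega$$

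for every closed two-form $\omega$. Taking $\omega=x$ and using Eqs. (S3) and (S9),

$$d=8\alpha=4\int_{\tilde T}x\wedge x=-\chi(\Sigma).\tag{S10}$$

For generic $u$, the same argument applies to $-u$. With Eq. (S4), this proves Eq. (8).

**(d) Orientable components.** Locally, the two sheets of $\tilde\Sigma$ induce opposite orientations on $\Sigma$, so $\tilde\Sigma$ is its orientation cover. An orientable component $\Sigma_0$ thus lifts to two separate copies. On either copy, Eq. (S8) gives the tangent Euler number $\chi(\Sigma_0)=2\int x$ and the normal Euler number $-4\int x$.

The normal Euler number is the self-intersection number of $\Sigma_0$, which vanishes because $H_2(S^4)=0$. Hence $\chi(\Sigma_0)=0$. Every component of $\Sigma$ is therefore a torus or is non-orientable, and has $\chi\le1$.

## S5. Connectedness and the bounds on $d$

Let $u$ be generic. First, $\Sigma$ is not empty. Otherwise $Q_3$ would be simple everywhere, and its axis could be oriented on the simply connected $S^4$. Then $L$ would split into line bundles. These are trivial on $S^4$, contradicting $C_2(L)=1$. The same holds for $\Sigma'$.

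Let $\Delta=\Sigma\sqcup\Sigma'$ have $\nu$ components. We show that $\nu\le2$.

Off $\Delta$, we have $A\ne0$ and

$$9Q_1^2-4|A|^2=4(Q_2-Q_1)(Q_3-Q_1)\ne0 .$$

So Eq. (S6) has four simple roots. Over $\Sigma$, its zeros are the two spinors along the easy axis. Over $\Sigma'$, the zeros of $f$ are likewise the two spinors along the hard axis. The part of $X$ above $\Delta$ is thus the smooth real surface $\tilde\Sigma\sqcup\tilde\Sigma'$. Its complement $X^\circ\subset X$ is a four-sheeted cover of $S^4\setminus\Delta$.

By the Lefschetz hyperplane theorem [17], a smooth surface in $\mathbb{CP}^3$ is connected and simply connected. We have removed from $X$ a closed submanifold of real codimension two. So $X^\circ$ is connected, and $\pi_1(X^\circ)$ is generated by conjugates of small loops around $\tilde\Sigma$ and $\tilde\Sigma'$.

We now find the images of these loops in $S^4$. Near a point of $\tilde\Sigma$, coordinates on $\mathbb{CP}^3$ are given by $A$, $\zeta$, and two real coordinates along $\Sigma$. By Eq. (S6) and the implicit function theorem, $X$ is locally the graph

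$$A=-3Q_1\zeta^2\,[1+o(1)]\qquad(\zeta\to0).$$

A small loop around $\tilde\Sigma$ is a circle $|\zeta|=\epsilon$. Its image winds *twice* around $\Sigma$. The same holds for $\tilde\Sigma'$.

Consequently, the image of $\pi_1(X^\circ)$ lies in the kernel of the surjection

$$\pi_1(S^4\setminus\Delta)\to H_1(S^4\setminus\Delta;\mathbb Z_2)\cong H^2(\Delta;\mathbb Z_2)=\mathbb Z_2^{\,\nu},$$

where the isomorphism is Alexander duality. The image has index 4, because $X^\circ$ is a connected four-sheeted cover. The kernel has index $2^\nu$. Hence $2^\nu\le4$, and each of $\Sigma$ and $\Sigma'$ is connected.

Section S4(d) now gives $\chi(\Sigma)\le1$ and $\chi(\Sigma')\le1$. By Eq. (8), $-1\le d\le9$. The bounds extend to all admissible interactions, since generic ones are dense and $d$ is locally constant.

As a check on the signs, counting sheets as in Refs. [9,10] gives $\chi(X)=4[2-\chi(\Delta)]+2\chi(\Delta)$. Equation (8) gives $\chi(\Delta)=-8$, so $\chi(X)=24$, the known value for a smooth quartic surface.

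## S6. Ferromagnetic interaction

**(a) Degeneracy.** The argument is of the Lieb-Mattis type [18]. Let $N$ be odd and $q\neq0$. A common spin rotation leaves $\mathbf F^2$ unchanged, so we may take $q$ diagonal with $q_{xx}<q_{yy}$.

Consider Eq. (9) on the full space $(\mathbb C^4)^{\otimes N}$, in the product basis of $I_z$ eigenstates. Its off-diagonal part is

$$\frac{q_{xx}-q_{yy}}4\sum_p\left[(I_+^{(p)})^2+(I_-^{(p)})^2\right]-\lambda\sum_{p<p'}\left[I_+^{(p)}I_-^{(p')}+I_-^{(p)}I_+^{(p')}\right].$$

All its matrix elements are nonpositive. The second sum connects all configurations with the same $F_z=M$. The first connects $M$ to $M+2$ whenever both values exist. There are thus exactly two irreducible blocks, labeled by $M$ modulo 2.

By the Perron-Frobenius theorem, each block has a unique lowest state, with positive amplitudes. Permutations of the particles preserve the block and positivity, so this state is bosonic. Time reversal sends $M$ to $-M$, and it exchanges the blocks because $2M$ is odd. The ground level is therefore exactly two-fold degenerate.

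**(b) Charge.** By (a), $C_2$ is the same on all spheres about the origin, so we evaluate it on a small one. At $q=0$, the ground states form the single multiplet of spin $3N/2$. By the Wigner-Eckart theorem, the first term of Eq. (9) projects onto this multiplet as

$$\frac{2}{3N-1}\,q_{ab}F_aF_b .$$

The coefficient follows by evaluating $\sum_p[(I_z^{(p)})^2-5/4]$ and $F_z^2-\mathbf F^2/3$ in the fully polarized state. The two values are $N$ and $N(3N-1)/2$.

By Sec. S2(a), this first-order term isolates a ground doublet in every direction, so it determines $C_2$. Apply Eq. (S2) with $L$ trivial, $Q=q$, $j=3N/2$, and $k=1$. Then $\beta=-\alpha$ and $C_2=\alpha(9N^2-1)$, with $\alpha$ independent of $N$. The case $N=1$ fixes $\alpha=1/8$. This proves Eq. (10), in agreement with the single-spin result of Ref. [2].

**(c) Admissibility.** For diagonal $q$, the single-particle Hamiltonian is real and changes $m$ by $0$ or $\pm2$. So $L_{\mathbf r}$ is spanned by

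$$\cos\theta\,|\tfrac32\rangle+\sin\theta\,|{-\tfrac12}\rangle,\qquad \cos\theta\,|{-\tfrac32}\rangle+\sin\theta\,|\tfrac12\rangle$$

for some $\theta$. In this basis $I_x,I_y,I_z$ project to $\gamma_xs_x,\gamma_ys_y,\gamma_zs_z$, where

$$\gamma_{x,y}=2\sqrt3\cos\theta\sin\theta\pm2\sin^2\theta,\qquad\gamma_z=3\cos^2\theta-\sin^2\theta .$$

Thus $Q$ is the traceless part of $-\lambda\,\mathrm{diag}(\gamma_x^2,\gamma_y^2,\gamma_z^2)$. The equality $\gamma_x^2=\gamma_y^2$ requires $\sin\theta=0$ or $\cos\theta=0$. The three squares are then $(0,0,9)$ or $(4,4,1)$, so $Q$ never vanishes.

Comparing Eqs. (6) and (10) gives $d=9$. By Eq. (S4), the opposite interaction has $d=-1$.

## S7. Intermediate values of $d$

Let $u_F$ be the ferromagnetic interaction, and consider the path $u_s=s\,u_F+v$ with $-1\le s\le1$. For small $v$, the endpoints are admissible and have $d=-1$ and $d=9$.

The map $v\mapsto Q(\mathbf r)$ is onto. For $\mathbf r\neq\mathbf r'$, the map $v\mapsto(Q(\mathbf r),Q(\mathbf r'))$ is also onto. Indeed, $L_{\mathbf r}\cap L_{\mathbf r'}=0$, so a real symmetric form can be prescribed independently on the real parts of $\mathrm{Sym}^2L_{\mathbf r}$ and $\mathrm{Sym}^2L_{\mathbf r'}$.

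The parametric transversality theorem [19] then has two consequences for almost every $v$. First, $Q$ has finitely many zeros in $[-1,1]\times S^4$, and it is a local diffeomorphism at each. Second, no two zeros have the same $s$, since that would impose ten transverse conditions on the nine variables $(s,\mathbf r,\mathbf r')$.

For $j=3/2$, the Hamiltonian $Q_{ab}J_aJ_b$ near such a zero is a single-particle Yang monopole, up to a change of coordinates. Its charge is $\pm1$. By Stokes' theorem, $C_2=1+d$ changes by $\pm1$ as $s$ passes the zero.

So $d$ takes every integer value from $-1$ to $9$ on admissible interactions. By local constancy, each value is taken on an open set.

## S8. Defects for even $N$

Let $u$ be admissible, and let $A$ vanish transversally, as it does for generic $u$. Fix an even $N=2j\ge2$. A small tubular neighborhood of $\Sigma$ is a disjoint union of normal disks $D=\{|A|\le\epsilon\}$. After choosing a smooth $z$ on a disk, $A$ is a complex coordinate on it.

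For small $\epsilon$, the two lowest levels of Eq. (S5) are separated from the others on $D$. Project the states $|J_1=\pm j\rangle$ onto their span and orthonormalize symmetrically. The resulting states $\psi_\pm$ are exchanged by time reversal, so the two diagonal elements of $h$ are equal. The levels are split by $2|t|$, where

$$t=\langle\psi_-|h|\psi_+\rangle .$$

A spin rotation by $\varphi$ about axis 1 multiplies $A$ by $e^{2i\varphi}$ and $t$ by $e^{2ij\varphi}$. For real $A$, all matrices involved are real. Therefore

$$t=(A/|A|)^{j}\,t_0(|A|,Q_1),$$

with $t_0$ real and continuous. By Sec. S2(b), $t_0\ne0$ on $\partial D$. Hence $t$ winds $j=N/2$ times along $\partial D$.

Now make the same construction for the exact Hamiltonian in Eq. (S1). Time reversal again makes the diagonal elements equal. The off-diagonal element $t_R$ converges uniformly to $t$. Since $\Sigma$ is compact, there is an $R_0$ such that $t_R$ winds $N/2$ times on the boundary of every disk for all $R>R_0$.

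Thus $t_R$ has a zero in every disk, and the ground state is exactly degenerate there. The degeneracy set projects onto $\Sigma\times(R_0,\infty)$, so its dimension is at least three.

Outside the tubular neighborhood, the ground state of $h$ is simple by Sec. S2. By compactness, so is that of $H$ for large $R$. Since $\epsilon$ can be arbitrarily small, the degenerate directions converge to $\Sigma$.

For $N=2$, we have $t=A$, and $t_R\to A$ together with its derivatives. The implicit function theorem then shows that the degeneracy set on a large sphere is a smooth surface isotopic to $\Sigma$.

## S9. On-site and other density interactions

**(a) On-site interaction.** Let $e_1,\dots,e_4$ be the states with $(\tau_z,\sigma_z)=(+,+),(+,-),(-,+),(-,-)$. Up to a constant, $g\sum_in_i^2$ corresponds to $u=2g\sum_i|e_i\otimes e_i\rangle\langle e_i\otimes e_i|$.

The projector onto $L_{\mathbf r}$ is $P=(1+\mathbf r\cdot\boldsymbol\Gamma)/2$. The vectors $Pe_1$ and $Pe_3$ have squared norms $p_\pm=(1\pm r_5)/2$. Let $\mathbf m_\pm$ be their Bloch vectors. Their Kramers partners $Pe_4$ and $Pe_2$ have the opposite Bloch vectors. It follows that $Q$ is the traceless part of

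$$2g\left(p_+^2\,\mathbf m_+\mathbf m_+^T+p_-^2\,\mathbf m_-\mathbf m_-^T\right).$$

For $g\ne0$, this matrix has rank one or two, so $u$ is admissible.

From $|\langle e_1|P|e_3\rangle|^2=(r_1^2+r_2^2)/4$, the angle $\vartheta$ between $\mathbf m_+$ and $\mathbf m_-$ satisfies

$$\cos\vartheta=\frac{r_1^2+r_2^2-r_3^2-r_4^2}{1-r_5^2}.$$

Take $g>0$. Points of rank one belong to $\Sigma'$. Elsewhere, axis 1 is normal to $\mathbf m_\pm$. Measuring angles from their bisector, we find

$$A\propto p_+^2e^{i\vartheta}+p_-^2e^{-i\vartheta}=\tfrac12(1+r_5^2)\cos\vartheta+ir_5\sin\vartheta .$$

This vanishes exactly, and transversally, on the torus $r_5=\cos\vartheta=0$. Section S8 therefore applies for every even $N$. Equation (S10) gives $d=0$, and Eq. (S4) gives $d=8$ for $g<0$. We recover the total charges $1$ and $N^2$ of Ref. [5].

**(b) The bound $N^2$.** Let the interaction be any time-reversal-symmetric function of $n_1,\dots,n_4$. It commutes with $\exp[-\tfrac i2\sum_p(\phi_1\tau_z^{(p)}+\phi_2\sigma_z^{(p)})]$. This operator rotates $(R_1,R_2)$ by $\phi_1$ and $(R_3,R_4)$ by $\phi_2$.

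On a sphere about the origin, only the two poles on the $R_5$ axis are fixed by all these rotations. At the poles, an isolated doublet has eigenvalues $\pm(a,b)$ and $\pm(a',b')$ of $(\sum_p\tau_z^{(p)},\sum_p\sigma_z^{(p)})$. All four numbers have modulus at most $N$.

The localization formula [21] expresses a Chern number as a sum over fixed points of the equivariant class divided by the product of the tangent weights. Here it reads

$$C_2=\frac{(a\phi_1+b\phi_2)^2-(a'\phi_1+b'\phi_2)^2}{4\phi_1\phi_2},$$

with the overall sign fixed by $N=1$. The left side does not depend on $\phi_1$ or $\phi_2$. Hence $C_2=(ab-a'b')/2$, and $|C_2|\le N^2$.
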